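\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\BP}{\mathcal{BP}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{A comparison of generalized intersection bodies through partial Fourier transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koldobsky asked whether every $k$-intersection body in $\R^n$ is a generalized $k$-intersection body in the sense of Zhang, and Milman found a counterexample among star bodies. We settle the question for convex bodies: the answer is negative precisely when $2\le k\le n-4$. The counterexamples use a criterion for homogeneous functions which resembles the Cressie-Huang-Gneiting Theorem about positive definite functions on a product.

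The two classes also differ in the isomorphic sense. There is a convex $k$-intersection body at Banach-Mazur distance at least $c\sqrt{\min(k,n-k)}$ from Zhang's class. When $k$ is close to $n/2$ this is of order $\sqrt n$, the largest possible order.

For star bodies we show that the distance is unbounded for each fixed $n$ and each $2\le k\le n-2$.
\end{abstract}

\section{Introduction}

Much of the work on central sections of convex bodies rests on the intersection bodies of Lutwak \cite{Lu}, which were the key to the solution of the Busemann-Petty problem, see the monographs \cite{Ga} and \cite{K2}. For sections of codimension $k>1$ two generalizations are in use, one defined by integral geometry and one by positive definiteness. This paper is about the difference between them.

Throughout, $1\le k\le n-1$ are integers and $m:=n-k$. All bodies are symmetric about the origin. A star body $K\subset\R^n$ is given by a positive, even and continuous radial function $\rho_K$ on $\Sp$, and its Minkowski functional is $\|x\|_K=|x|/\rho_K(x/|x|)$. We write $G(n,m)$ for the Grassmannian of $m$-dimensional subspaces, and $\sigma,\sigma_H$ for the rotation invariant probability measures on $\Sp$ and $\Sp\cap H$.

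Following Zhang \cite{Z}, $K$ is a {\em generalized $k$-intersection body}, $K\in\BP_k^n$, if there is a finite positive measure $\mu$ on $G(n,m)$ such that
\begin{equation}\label{eq:BP}
\int_{\Sp}h\,\rho_K^k\,d\sigma=\int_{G(n,m)}\left(\int h\,d\sigma_H\right)d\mu(H),\quad h\in C(\Sp).
\end{equation}
This class governs the Busemann-Petty problem for sections of dimension $m$.

The class $\I_k^n$ of {\em $k$-intersection bodies} is due to Koldobsky. He proved in \cite{K1} that $K\in\I_k^n$ if and only if $\|\cdot\|_K^{-k}$ is a positive definite distribution, and we take this as the definition. He also proved that $\BP_k^n\subseteq\I_k^n$ and asked whether equality holds. It does for $k=1$ and $k=n-1$, and Milman \cite{M1} showed that the two classes share many structural properties. Later he obtained the following result, see \cite[Theorem 1.1]{M2}.

\begin{thm}[Milman]\label{thm:Mil}
For $2\le k\le n-2$ there is a smooth star body of revolution in $\I_k^n\setminus\BP_k^n$.
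\end{thm}

The Busemann-Petty problem concerns convex bodies, and Theorem~\ref{thm:Mil} makes no claim of convexity. Milman points out that his bodies cannot be convex when $k\ge n-3$. For those $k$ the convex case was decided only recently: by the affirmative solution of the Busemann-Petty problem for $m=2,3$ due to Lin, Liu and Xiong \cite{L:L:X}, every convex body belongs to $\BP^n_{n-2}$ and $\BP^n_{n-3}$. For $k\le n-4$ there are convex bodies outside $\BP_k^n$, see \cite{B:Z}, and even outside $\I_k^n$, see \cite{K1}. To our knowledge it has remained open, for every $2\le k\le n-4$, whether the two classes contain the same convex bodies.

Our criterion for positive definiteness has an analogue in the theory of space-time covariance functions. Cressie and Huang \cite{C:H} and Gneiting \cite{Gn} tested positive definiteness on a product by taking the Fourier transform in one of the factors only. Berg \cite[Theorem 3.1]{Be} gave this principle its precise form and proved it for products of arbitrary Gelfand pairs. The case which concerns us reads as follows.

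\begin{thm}[Cressie-Huang-Gneiting]\label{thm:CHG}
A continuous integrable function $C$ on $\R^{n-1}\times\R$ is positive definite if and only if, for almost all $\tau\in\R$, the function
$$
y\mapsto\int_\R e^{-iu\tau}C(y,u)\,du
$$
agrees almost everywhere with a continuous positive definite function.
\end{thm}

Let us explain our approach. For the homogeneous function $\|\cdot\|_K^{-k}$ all the partial transforms with $\tau\ne0$ are obtained by scaling from the one with $\tau=1$. Membership of $\I_k^n$ is therefore decided by a single function on $\R^{n-1}$, whose spectral density merely has to be non-negative. Membership of $\BP_k^n$ forces this density to spread out along affine subspaces of dimension $k-1$, so for $k\ge2$ it cannot have a high isolated peak. Such a peak can be put in by hand, and when $n-k\ge4$ the resulting change of the body is small in $C^2$.

Section 2 collects the facts about the two classes which we need.

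Section 3 contains the homogeneous form of Theorem~\ref{thm:CHG} and our main result, Theorem~\ref{thm:main}: the two classes contain the same convex bodies if and only if $k=1$ or $k\ge n-3$. In all other cases the Busemann-Petty problem in codimension $k$ has a negative answer even for pairs of convex $k$-intersection bodies.

In Section 4 we measure the difference. Let $\Delta(n,k)$ be the supremum of the Banach-Mazur distances from convex bodies in $\I_k^n$ to the class $\BP_k^n$. Theorem~\ref{thm:dist} states that
\begin{equation}\label{eq:Delta}
\frac1{270}\sqrt{\min(k,n-k)}\le\Delta(n,k)\le\min(\sqrt n,\,96k).
\end{equation}
This determines the order of $\Delta(n,k)$ when $k/n$ stays away from $0$ and $1$. We do not determine the order in the remaining ranges.

In Section 5 we return to star bodies and strengthen Theorem~\ref{thm:Mil}: for fixed $n$ and $2\le k\le n-2$ the distance from $\I_k^n$ to $\BP_k^n$ is unbounded.

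The bound $96k$ in \eqref{eq:Delta} is proved in the Appendix. That $\Delta(n,k)$ is bounded by some function of $k$ alone is a consequence of a theorem of Kalton and Koldobsky \cite{K:K}.

\section{Harmonic analysis of star bodies}

The Fourier transform is normalized by $\F\phi(\xi)=\int e^{-ix\cdot\xi}\phi(x)\,dx$, and it is extended to tempered distributions in the usual way. Such a distribution $f$ is positive definite if $\langle f,\F\psi\rangle\ge0$ for all Schwartz functions $\psi\ge0$. The set of continuous positive definite functions is denoted $\mathcal P(\R^n)$. A continuous integrable function $g$ belongs to $\mathcal P(\R^n)$ if and only if $\F g\ge0$. This is the Integrable Bochner Theorem of \cite[Theorem 2.2]{Be}.

Let $\Hk_k$ be the space of real even functions in $C^\infty(\R^n\setminus\{0\})$ which are homogeneous of degree $-k$, with the topology of $C^\infty(\Sp)$. These functions are locally integrable on $\R^n$. It is classical that $\F$ maps $\Hk_k$ bijectively onto $\Hk_m$, cf.\ \cite[Section 7.1]{H} or \cite[Lemma 3.16]{K2}, and the map is continuous by the Closed Graph Theorem. In particular $\F|\cdot|^{-k}$ is a positive multiple of $|\cdot|^{-m}$.

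A star body is called smooth if $\rho_K\in C^\infty(\Sp)$. A smooth body is convex with positive curvature if and only if the Hessian of $\|\cdot\|_K$ at $\theta$ is strictly positive on $\theta^\perp$ for each $\theta\in\Sp$. This condition is open with respect to $\rho_K\in C^2(\Sp)$.

We shall use the following known results.

\begin{thm}\label{thm:known}
(a) The classes $\BP_k^n\subseteq\I_k^n$ are invariant under invertible linear maps and contain the ellipsoids. They are equal for $k=1$ and $k=n-1$, and $\BP_1^n\subseteq\BP_k^n$.

(b) If $L\in\BP_k^n$ and $E$ is a subspace of dimension $l>k$, then $L\cap E\in\BP_k^l$.

(c) If $K\in\BP_k^n$ and $L$ is a star body with $\vol_m(K\cap H)\le\vol_m(L\cap H)$ for all $H\in G(n,m)$, then $\vol_n(K)\le\vol_n(L)$.

(d) If $m=2$ or $m=3$, then every convex body belongs to $\BP_k^n$.

(e) If $g\ge0$ is even and log-concave with $0<\int g<\infty$, then the function $x\mapsto\left(\int_0^\infty t^{k-1}g(tx)\,dt\right)^{-1/k}$ is a norm.
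\end{thm}

For (a) and (b) see \cite{K1} and the Structure Theorem of \cite{M1}, which is restated in \cite{M2}. Part (c) is from \cite{Z}, where it is also shown that the Busemann-Petty problem for $m$-dimensional sections has an affirmative answer if and only if all convex bodies belong to $\BP_k^n$. Hence (d) is a reformulation of \cite[Theorem 1.1]{L:L:X}. Part (e) is due to Ball \cite{Ba}.

Because of the linear invariance, the Banach-Mazur distance from a star body $K$ to Zhang's class is
$$
d(K,\BP_k^n)=\inf\{d\ge1\mid K\subseteq L\subseteq dK\ \text{for some } L\in\BP_k^n\}.
$$

Formula \eqref{eq:BP} is an identity between measures on $\Sp$, and $h=1$ shows that $\int\rho_K^k\,d\sigma$ is the total mass of $\mu$. For $L\in\BP_k^n$ and a Borel set $A\subseteq\Sp$ we therefore have
\begin{equation}\label{eq:test}
\inf_{H\in G(n,m)}\sigma_H(A)\le\frac{\int_A\rho_L^k\,d\sigma}{\int_{\Sp}\rho_L^k\,d\sigma}\le\sup_{H\in G(n,m)}\sigma_H(A).
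\end{equation}

Bodies in $\I_k^n$ can be produced by mixing dilates of a positive definite function.

\begin{prop}\label{thm:mix}
Let $g\in\mathcal P(\R^n)$ satisfy $g(0)>0$ and $0\le g(x)\le C(1+|x|)^{-k-1}$. Then
\begin{equation}\label{eq:mix}
\|x\|_K^{-k}=k\int_0^\infty t^{k-1}g(tx)\,dt,\quad x\ne0,
\end{equation}
defines a star body $K\in\I_k^n$.
\end{prop}

\begin{proof}
The right-hand side is positive, even and homogeneous of degree $-k$, and it is continuous for $x\neq0$ by dominated convergence. If $\psi\ge0$ is a Schwartz function, then $\int g(tx)\F\psi(x)\,dx\ge0$ for each $t>0$ by Bochner's Theorem. We multiply by $kt^{k-1}$ and integrate in $t$. Fubini's Theorem applies because $|x|^{-k}\F\psi(x)$ is integrable.
\end{proof}

\section{The Cressie-Huang-Gneiting Theorem for homogeneous functions}

\subsection{The partial Fourier transform}

In this subsection $2\le k\le n-1$. We write $x=(y,u)\in\R^{n-1}\times\R$ and denote the dual variables by $(\xi,\tau)$. For $f\in\Hk_k$ we have
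\begin{equation}\label{eq:bound}
\int_\R|f(y,u)|\,du\le C\int_\R(|y|^2+u^2)^{-k/2}\,du=C'|y|^{1-k},
\end{equation}
and the last function is locally integrable on $\R^{n-1}$. We can therefore define
$$
p_f(y):=\int_\R e^{-iu}f(y,u)\,du,\quad y\ne0,\qquad s_f(\xi):=\F f(\xi,1),\quad\xi\in\R^{n-1}.
$$
Here $p_f$ is a tempered distribution and $s_f$ is a bounded smooth function. Since $\F f\in\Hk_m$,
\begin{equation}\label{eq:slice}
\F f(\xi,\tau)=|\tau|^{-m}s_f(\xi/\tau),\quad\tau\ne0.
\end{equation}

A function $f\in\Hk_k$ other than zero is neither integrable nor continuous, so Theorem~\ref{thm:CHG} does not apply as it stands. It takes the following form.

\begin{thm}\label{thm:hom}
For $f\in\Hk_k$ we have $\F p_f=s_f$, and the following conditions are equivalent:

(i) $f$ is a positive definite distribution on $\R^n$.

(ii) $p_f$ is a positive definite distribution on $\R^{n-1}$.

(iii) $s_f\ge0$.

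Moreover, for every real $b\in C_c^\infty(\R^{n-1})$ there is exactly one $g\in\Hk_k$ with $s_g=b$.
\end{thm}

\begin{proof}
Let $a$ be a Schwartz function on $\R^{n-1}$. By \eqref{eq:bound} the function $f(y,u)\F a(y)$ is integrable on $\R^n$. For $\beta\in C_c^\infty(]0,\infty[)$ we get from Fubini's Theorem
\begin{eqnarray*}
\int\beta(\tau)\left(\int\F f(\xi,\tau)a(\xi)\,d\xi\right)d\tau&=&\iint f(y,u)\F a(y)\F\beta(u)\,dy\,du\\
&=&\int\beta(\tau)\left(\iint e^{-iu\tau}f(y,u)\F a(y)\,dy\,du\right)d\tau.
\end{eqnarray*}
The two expressions in parentheses are continuous for $\tau>0$, so they coincide there. For $\tau=1$ this reads $\int s_f\,a=\int p_f\,\F a$, {\em i.e.}, $\F p_f=s_f$. This gives the equivalence of (ii) and (iii), and that of (i) and (iii) follows from \eqref{eq:slice}.

Finally, $|\tau|^{-m}b(\xi/\tau)$ vanishes near every point $(\xi,0)$ with $\xi\ne0$. It therefore extends to an element of $\Hk_m$, and this is $\F g$ for a unique $g\in\Hk_k$.
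\end{proof}

We next find a condition on $s_f$ which is necessary for membership of Zhang's class. Fix a smooth non-increasing function $\chi:[0,\infty[\,\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty[$, and put
$$
\omega(\xi):=\chi(|\xi|/2)-2\chi(|\xi|),\quad\xi\in\R^{n-1}.
$$
Then $\omega\in C_c^\infty(\R^{n-1})$ is even, and $\omega(\xi)=-1$ for $|\xi|\le1$. Nevertheless
\begin{equation}\label{eq:flat}
\int_F\omega\ge0\quad\text{for every affine subspace $F$ of dimension } j\ge1.
\end{equation}
In fact, if $\delta$ is the distance from $0$ to $F$, then
$$
\int_{\R^j}\chi\Big(\tfrac12\sqrt{\delta^2+|w|^2}\Big)dw=2^j\int_{\R^j}\chi\Big(\sqrt{\delta^2/4+|w|^2}\Big)dw\ge2\int_{\R^j}\chi\Big(\sqrt{\delta^2+|w|^2}\Big)dw.
$$
This is the flat case of the monotonicity formula for minimal surfaces.

\begin{prop}\label{thm:obstr}
Let $K$ be a smooth star body and $f=\|\cdot\|_K^{-k}$. Assume that for some $\eps>0$
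\begin{equation}\label{eq:neg}
\int_{\R^{n-1}}s_f(\xi)\,\omega(\xi/\eps)\,d\xi<0.
\end{equation}
Then there exists an even real function $h\in C^\infty(\Sp)$ such that
\begin{equation}\label{eq:h}
\int h\,d\sigma_H\ge0\quad\text{for all } H\in G(n,m),\qquad\int h\,\rho_K^k\,d\sigma<0.
\end{equation}
In particular $K\notin\BP_k^n$.
\end{prop}

\begin{proof}
Choose an even function $\beta\in C_c^\infty(\R\setminus\{0\})$ with $\beta\ge0$ and $\int\beta(\tau)|\tau|^{k-1}d\tau=1$, and define
$$
\psi(\xi,\tau):=\beta(\tau)\,\omega\left(\frac{\xi}{\eps\tau}\right).
$$
This is an even function in $C_c^\infty(\R^n)$, so $\phi:=\F\psi$ is a real even Schwartz function. By \eqref{eq:slice} and the substitution $\xi\to\tau\xi$,
\begin{equation}\label{eq:fphi}
\int f\phi=\int(\F f)\,\psi=\int_{\R^{n-1}}s_f(\xi)\,\omega(\xi/\eps)\,d\xi<0.
\end{equation}

Let $H\in G(n,m)$ and $E=H^\perp$. By Fourier inversion on $H$ we have $\int_H\phi=(2\pi)^m\int_E\psi$. If $E$ lies in the hyperplane $\tau=0$, this integral is zero. Otherwise $F=\{\xi\mid(\xi,1)\in E\}$ is an affine subspace of dimension $k-1\ge1$. Almost all points of $E$ have the form $(\tau\xi,\tau)$ with $\xi\in F$, and in these coordinates Lebesgue measure on $E$ is $c_E|\tau|^{k-1}d\xi\,d\tau$ with $c_E>0$. Hence
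$$
\int_E\psi=c_E\int_F\omega(\xi/\eps)\,d\xi\ge0
$$
by \eqref{eq:flat}. In both cases $\int_H\phi\ge0$.

Now put $h(\theta):=\int_0^\infty\phi(r\theta)r^{m-1}dr$, which is even and smooth. In polar coordinates $\int_H\phi$ is a positive multiple of $\int h\,d\sigma_H$, and $\int f\phi$ is a positive multiple of $\int h\rho_K^k\,d\sigma$. This proves \eqref{eq:h}, which is incompatible with \eqref{eq:BP}.
\end{proof}

\subsection{Convex bodies}

\begin{thm}\label{thm:pert}
Let $2\le k\le n-2$ and let $K_0\in\I_k^n$ be smooth. For all sufficiently small $\eps>0$ there is a smooth body $K_\eps\in\I_k^n\setminus\BP_k^n$, and $\rho_{K_\eps}\to\rho_{K_0}$ in $C^{m-2}(\Sp)$ as $\eps\to0$.

If in addition $k\le n-4$ and $K_0$ is convex with positive curvature, then the same holds for $K_\eps$ when $\eps$ is small.
\end{thm}

\begin{proof}
Choose a radial function $b\in C_c^\infty(\R^{n-1})$, supported in the unit ball, with $b\ge0$ and $\int b=1$. Let $g\in\Hk_k$ be the function with $s_g=b$ from Theorem~\ref{thm:hom}. For $0<\eps<1$ we define
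\begin{equation}\label{eq:feps}
g_\eps(y,u):=g(y,u/\eps),\qquad f_\eps:=f_0+\eps^{m-3/2}g_\eps,
\end{equation}
where $f_0=\|\cdot\|_{K_0}^{-k}$. Both functions belong to $\Hk_k$.

We first estimate the perturbation. By homogeneity $|\partial^\alpha g(x)|\le C_\alpha|x|^{-k-|\alpha|}$, and since $|(y,u/\eps)|\ge|(y,u)|$ we get
$$
|\partial^\alpha g_\eps(x)|\le C_\alpha\,\eps^{-|\alpha|}\,|x|^{-k-|\alpha|}.
$$
On $\Sp$ the derivatives of $f_\eps-f_0$ of order at most $m-2$ are therefore $O(\eps^{1/2})$. For small $\eps$ the function $f_\eps$ is positive, so $f_\eps=\|\cdot\|_{K_\eps}^{-k}$ for a smooth star body $K_\eps$, and $\rho_{K_\eps}\to\rho_{K_0}$ in $C^{m-2}(\Sp)$. If $m\ge4$ this includes convergence in $C^2$, which gives the last assertion.

Next we have $\F g_\eps(\xi,\tau)=\eps\,\F g(\xi,\eps\tau)$, so \eqref{eq:slice} gives $s_{g_\eps}(\xi)=\eps^{1-m}b(\xi/\eps)$ and
\begin{equation}\label{eq:peak}
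s_{f_\eps}(\xi)=s_{f_0}(\xi)+\eps^{-1/2}\,b(\xi/\eps).
\end{equation}
This is non-negative, hence $K_\eps\in\I_k^n$ by Theorem~\ref{thm:hom}.

Finally, since $\omega=-1$ on the support of $b$,
$$
\eps^{1-n}\int s_{f_\eps}(\xi)\,\omega(\xi/\eps)\,d\xi=\int s_{f_0}(\eps\xi)\,\omega(\xi)\,d\xi-\eps^{-1/2}.
$$
The last integral stays bounded as $\eps\to0$. Thus \eqref{eq:neg} holds for small $\eps$, and $K_\eps\notin\BP_k^n$ by Proposition~\ref{thm:obstr}.
\end{proof}

\begin{rem}{\rm
If $K_0$ is the Euclidean ball, then the $K_\eps$ are bodies of revolution, so Theorem~\ref{thm:pert} contains Theorem~\ref{thm:Mil}. Perturbations of the ball which are small in $C^2$ but have a large Fourier transform are a familiar tool in this subject, see e.g.\ \cite{Y}, where they serve to make the transform negative. In \eqref{eq:peak} the added term is positive.
}\end{rem}

We can now answer Koldobsky's question for convex bodies.

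\begin{thm}\label{thm:main}
Let $1\le k\le n-1$. The following conditions are equivalent:

(i) Every convex body in $\I_k^n$ belongs to $\BP_k^n$.

(ii) If $K,L\in\I_k^n$ are convex and $\vol_m(K\cap H)\le\vol_m(L\cap H)$ for all $H\in G(n,m)$, then $\vol_n(K)\le\vol_n(L)$.

(iii) $k=1$ or $k\ge n-3$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:known}(a) and (d), condition (iii) implies (i). By part (c) of the same theorem, (i) implies (ii).

Assume now that $2\le k\le n-4$. We show that (ii) fails. Let $L=K_\eps$ be the body of Theorem~\ref{thm:pert} with $K_0$ the unit ball and $\eps$ small. It is convex with positive curvature, and it satisfies \eqref{eq:neg}, so there is a function $h$ for which \eqref{eq:h} holds with $L$ in place of $K$. Furthermore $\F g_\eps\ge0$, whence
$$
\F\|\cdot\|_L^{-k}\ge\F|\cdot|^{-k}>0\quad\text{on }\Sp.
$$

As in \cite{Lu} and \cite{Z} we define a body $K$ by $\rho_K^m=\rho_L^m-th$ with $t>0$ small. When $t\to0$ we have $\rho_K\to\rho_L$ in $C^\infty(\Sp)$. For small $t$ the body $K$ is therefore convex, and $K\in\I_k^n$ by the continuity of $\F:\Hk_k\to\Hk_m$.

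The volume of $K\cap H$ is a fixed positive multiple of $\int\rho_K^m\,d\sigma_H$, so $\vol_m(K\cap H)\le\vol_m(L\cap H)$ for all $H$ by \eqref{eq:h}. On the other hand the convexity of $s\mapsto s^{n/m}$ gives
$$
\int\rho_K^n\,d\sigma\ge\int\rho_L^n\,d\sigma-\frac{nt}{m}\int h\,\rho_L^k\,d\sigma>\int\rho_L^n\,d\sigma,
$$
{\em i.e.}, $\vol_n(K)>\vol_n(L)$.
\end{proof}

\section{The distance between the two classes}

The bodies of Section 3 are small perturbations of a given body. To get far away from $\BP_k^n$ we use instead a positive definite function which is a product of $n$ factors, namely
\begin{equation}\label{eq:phi}
\varphi(x):=\prod_{i=1}^n(1-|x_i|)_+,\qquad\F\varphi(\xi)=\prod_{i=1}^n\left(\frac{\sin(\xi_i/2)}{\xi_i/2}\right)^2\ge0.
\end{equation}
It is supported by the cube $Q=[-1,1]^n$. Let $K_{n,k}$ be the body given by \eqref{eq:mix} with $g=\varphi$. It belongs to $\I_k^n$ by Proposition~\ref{thm:mix}, and it is convex by Theorem~\ref{thm:known}(e) because $\varphi$ is log-concave.

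The body $K_{n,k}$ is a radial mean body of the unit cube in the sense of Gardner and Zhang \cite{G:Z}, and \eqref{eq:sandwich} below is a special case of their inclusions. Radial mean bodies have been studied by Fourier methods, including embeddings in $L_p$, by Langharst, Manui and Zvavitch \cite{L:M:Z}. What is new here is the comparison with Zhang's class.

\begin{thm}\label{thm:dist}
For $1\le k\le n-1$ the convex $k$-intersection body $K_{n,k}$ satisfies
\begin{equation}\label{eq:lower}
d(K_{n,k},\BP_k^n)\ge\frac1{270}\sqrt{\min(k,n-k)}.
\end{equation}
Every convex $K\in\I_k^n$ satisfies $d(K,\BP_k^n)\le\min(\sqrt n,\,96k)$.
\end{thm}

\begin{proof}
The bound $\sqrt n$ is John's Theorem, since ellipsoids belong to $\BP_k^n$. The bound $96k$ is proved in the Appendix.

For the proof of \eqref{eq:lower} we assume first that $n\le2k$, {\em i.e.}, $m\le k$. If $\|x\|_\infty=1$, then $(1-t)_+^n\le\varphi(tx)\le1$ for $t\ge0$, and $\varphi(tx)=0$ for $t\ge1$. Hence
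$$
1\ge\|x\|_{K_{n,k}}^{-k}\ge k\int_0^1t^{k-1}(1-t)^n\,dt=\binom{n+k}{k}^{-1}\ge(3e)^{-k},
$$
and consequently
\begin{equation}\label{eq:sandwich}
\tfrac19\,Q\subseteq K_{n,k}\subseteq Q.
\end{equation}
If $K_{n,k}\subseteq L\subseteq dK_{n,k}$, then $Q\subseteq9L\subseteq9dQ$. It is therefore enough to prove that
\begin{equation}\label{eq:cube}
L\in\BP_k^n,\quad Q\subseteq L\subseteq dQ\quad\Longrightarrow\quad d\ge\sqrt m/30.
\end{equation}

We apply \eqref{eq:test} to
$$
A=\left\{\theta\in\Sp\;\Big|\;\|\theta\|_\infty\ge\tfrac12\sqrt{m/n}\right\}.
$$
Let $P_H$ be the orthogonal projection onto $H\in G(n,m)$ and let $e_1,\ldots,e_n$ be the standard basis. Since $\sum_i|P_He_i|^2=m$, there is an $i$ with $|P_He_i|\ge\sqrt{m/n}$. Put $v=P_He_i/|P_He_i|$. For $\theta\in\Sp\cap H$ with $|\theta-v|\le1$ we have $\theta\cdot v\ge1/2$ and $\theta_i=|P_He_i|\,\theta\cdot v$, so $\theta\in A$. A maximal $1$-separated subset of $\Sp\cap H$ has at most $3^m$ points by the usual volume comparison, and the caps of Euclidean radius $1$ around these points cover $\Sp\cap H$. Each such cap thus has measure at least $3^{-m}$, and we get $\sigma_H(A)\ge3^{-m}\ge3^{-k}$ for all $H$.

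On $A$ we have $\rho_L\le d\rho_Q\le2d\sqrt{n/m}$, so \eqref{eq:test} yields
\begin{equation}\label{eq:A}
\left(2d\sqrt{n/m}\right)^k\ge\int_A\rho_L^k\,d\sigma\ge3^{-k}\int\rho_L^k\,d\sigma\ge3^{-k}\int\rho_Q^k\,d\sigma.
\end{equation}
The unit ball has volume $\kappa_n\le(2\pi e/n)^{n/2}$, and $\int\rho_Q^n\,d\sigma=2^n/\kappa_n$. Using $\rho_Q\le\sqrt n$ and $n/2\le k$ we find
$$
\int\rho_Q^k\,d\sigma\ge n^{-m/2}\int\rho_Q^n\,d\sigma\ge n^{k/2}\left(\frac{2}{\pi e}\right)^{n/2}\ge\left(\frac{\sqrt n}{5}\right)^k.
$$
Together with \eqref{eq:A} this proves \eqref{eq:cube}.

Assume next that $n>2k$, and let $E$ be the span of $e_1,\ldots,e_{2k}$. By \eqref{eq:phi} we have $K_{n,k}\cap E=K_{2k,k}$. If $K_{n,k}\subseteq L\subseteq dK_{n,k}$ with $L\in\BP_k^n$, then $L\cap E\in\BP_k^{2k}$ by Theorem~\ref{thm:known}(b), and the first case gives $d\ge\sqrt k/270$.
\end{proof}

\begin{cor}
For $k=[n/2]$ the quantity $\Delta(n,k)$ is of exact order $\sqrt n$.
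\end{cor}

\begin{rem}{\rm
Koldobsky, Paouris and Zymonopoulou \cite{K:P:Z} proved that when $k$ is proportional to $n$, every convex body is contained in a body from $\BP_k^n$ of comparable volume radius. The Corollary shows that their result cannot be improved to a bound for the Banach-Mazur distance, not even for convex $k$-intersection bodies.
}\end{rem}

\section{Revisiting a Theorem of Milman}

For convex bodies the distance to $\BP_k^n$ is at most $\sqrt n$. Theorem~\ref{thm:Mil} leaves open whether there is a bound depending on $n$ and $k$ for all of $\I_k^n$. We show that there is none. The examples are built from a smoothed piece of the integer lattice, a standard source of functions which are both non-negative and positive definite.

\begin{thm}\label{thm:star}
For $2\le k\le n-2$ we have
$$
\sup\{d(K,\BP_k^n)\mid K\in\I_k^n\}=\infty.
$$
\end{thm}

\begin{proof}
In this proof $c,C$ denote positive constants depending only on $n$. Let $N$ be a large integer and put $r=N^{-k/m}$, so that $r\le1/2$ and $r^mN^k=1$. With $\varphi$ from \eqref{eq:phi} define
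$$
g(x):=\sum_{v\in\Z^n}\varphi(v/N)\,\varphi\left(\frac{x-v}{r}\right).
$$
This function is continuous and non-negative with compact support, and $g(0)=1$. Its Fourier transform is $r^n\F\varphi(r\xi)$ times a product of Fej\'er kernels, so $g\in\mathcal P(\R^n)$ by the Integrable Bochner Theorem. Let $K\in\I_k^n$ be given by \eqref{eq:mix}. In polar coordinates we get for Borel sets $A\subseteq\Sp$
\begin{equation}\label{eq:polar}
\int_A\rho_K^k\,d\sigma=\frac{k}{n\kappa_n}\int_{\{x/|x|\in A\}}g(x)\,|x|^{-m}\,dx.
\end{equation}
Separating the term $v=0$ from the others we obtain
\begin{equation}\label{eq:total}
\int_{\Sp}\rho_K^k\,d\sigma\le Cr^k+Cr^n\sum_{0<\|v\|_\infty<N}|v|^{-m}\le Cr^k+Cr^nN^k\le Cr^k.
\end{equation}

Let $V_0$ be the set of $v\in\Z^n$ with $N/4\le\|v\|_\infty\le N/2$, and let $V\subseteq V_0$ be a set containing at least half of its points, to be specified below. Define
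$$
U=\bigcup_{v\in V}\left(v+\tfrac r2Q\right),\qquad A=\{x/|x|\mid x\in U\}.
$$
The cubes are disjoint, there are at least $cN^n$ of them, and $g\ge4^{-n}$ on $U$. By \eqref{eq:polar},
\begin{equation}\label{eq:onA}
\int_A\rho_K^k\,d\sigma\ge cN^nr^nN^{-m}=cr^k.
\end{equation}
If $K\subseteq L\subseteq dK$ with $L\in\BP_k^n$, then \eqref{eq:test}, \eqref{eq:total} and \eqref{eq:onA} give
$$
cr^k\le\int_A\rho_L^k\,d\sigma\le Cd^kr^k\sup_H\sigma_H(A).
$$
It remains to show that $\sup_H\sigma_H(A)$ can be made arbitrarily small.

Fix $H\in G(n,m)$ and put $V_H=\{v\in V\mid\dist(v,H)\le\sqrt n\,r/2\}$. Only the cubes with $v\in V_H$ can meet $H$, and each of them contributes to $A\cap H$ a set of diameter at most $Cr/N$. Hence
\begin{equation}\label{eq:count}
\sigma_H(A)\le C\,(r/N)^{m-1}\,\#V_H.
\end{equation}

Suppose first that $(k,m)\ne(2,2)$, and take $V=V_0$. The unit cubes centered at the points of $V_H$ do not overlap and lie within distance $C$ of a ball in $H$ of radius $CN$. Therefore $\#V_H\le CN^m$, and
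$$
\sigma_H(A)\le CNr^{m-1}=CN^{1-k(m-1)/m}.
$$
The exponent is negative because $(k-1)(m-1)>1$, and we let $N\to\infty$.

Suppose finally that $k=m=2$, so $n=4$ and $r=1/N$. For a subspace $W$ spanned by vectors from $\Z^4$ let $\det W\ge1$ denote the covolume of the lattice $W\cap\Z^4$ in $W$. Fix $D\ge1$. If $W$ is a plane, then $\det W$ is the length of the exterior product of a basis of $W\cap\Z^4$. This is an integer vector which determines $W$, so only finitely many planes have $\det W\le D$. Let $V$ consist of the points of $V_0$ lying in none of these planes. The number of points removed is $O(N^2)$ for fixed $D$, so $V$ is admissible for large $N$.

The set $V_H$ lies in a centered ellipsoid $\mathcal E$ with semi-axes $\sqrt2N,\sqrt2N,\sqrt2r,\sqrt2r$. Let $W$ be the linear span of $V_H$ and $j=\dim W$. If $j\le1$, then $\#V_H\le CN$. If $j\ge2$, then $\vol_j(\mathcal E\cap W)\le CN^2r^{j-2}$. We use Blichfeldt's inequality \cite{Bl}: if the points of a $j$-dimensional lattice $\Lambda$ in a convex body $B$ do not lie in an affine hyperplane, then their number is at most $j!\,\vol_j(B)/\det\Lambda+j$. It gives
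$$
\#V_H\le\frac{CN^2r^{j-2}}{\det W}+4.
$$
For $j=2$ we have $\det W>D$ by the choice of $V$, and for $j\ge3$ the right-hand side is at most $CN$. In all cases $\#V_H\le C(N+N^2/D)$, so \eqref{eq:count} becomes
$$
\sigma_H(A)\le C\,(1/N+1/D).
$$
We choose first $D$ and then $N$ large.
\end{proof}

\section{Appendix}

We prove the estimate $d(K,\BP_k^n)\le96k$ of Theorem~\ref{thm:dist} for convex $K\in\I_k^n$. The idea of smoothing the norm by a random vector goes back to Kalton and Koldobsky \cite{K:K}, who use Gaussian vectors.

The case $k=1$ is covered by Theorem~\ref{thm:known}(a) and the case $n<2k$ by John's Theorem, so we assume $k\ge2$ and $n\ge2k$. Write $\|\cdot\|=\|\cdot\|_K$, and let $X$ be the sum of two independent random vectors uniformly distributed in $K$. Its density $w$ is continuous, supported by $2K$ and bounded by $1/\vol_n(K)$, and $\F w\ge0$. Define
$$
\Psi(x):=\mathbb E\,\|x+X\|^{-k},\qquad a:=\Psi(0)\ge2^{-k}.
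$$
The argument has three steps.

\medskip
{\bf 1:} {\it We have $\Psi\in\mathcal P(\R^n)$ and $0<\Psi\le a$, and $\Psi(x)\le a\,2^k(\|x\|-2)^{-k}$ for $\|x\|>2$.}

The function $\Psi$ is the convolution of $\|\cdot\|^{-k}$ with $w$. It is therefore continuous, and its Fourier transform $\F w\cdot\F\|\cdot\|^{-k}$ is a positive measure. Hence $\Psi\in\mathcal P(\R^n)$ and $\Psi\le\Psi(0)$. The last inequality follows from $\|X\|\le2$ and $a2^k\ge1$.

\medskip
{\bf 2:} {\it We have $\Psi(x)\ge\frac a2(1+8\|x\|)^{-k}$ for all $x$.}

The event $\|X\|\le1/8$ contributes to $a$ at most
$$
\frac1{\vol_n(K)}\int_{K/8}\|x\|^{-k}dx=\frac n{n-k}\,8^{k-n}\le2\cdot8^{-k}\le\frac a2.
$$
Outside this event $\|x+X\|\le\|X\|(1+8\|x\|)$ by the triangle inequality.

\medskip
{\bf 3:} {\it The formula $\|x\|_L^{-1}=\int_0^\infty\Psi(tx)\,dt$ defines a body $L\in\BP_k^n$ such that}
$$
\frac a{16(k-1)}\,K\subseteq L\subseteq6a\,K.
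$$

By {\bf 1} we can apply Proposition~\ref{thm:mix} with exponent $1$, so $L\in\I_1^n=\BP_1^n\subseteq\BP_k^n$. For $\|x\|=1$ we get from {\bf 1} and {\bf 2}
$$
\frac a{16(k-1)}\le\int_0^\infty\Psi(tx)\,dt\le4a+a\int_4^\infty\left(\frac2{t-2}\right)^kdt\le6a.
$$

\medskip
{\bf Conclusion:} $d(K,\BP_k^n)\le96(k-1)$.

\end{document}
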